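# Casimirs and semi-casimirs of affine Krichever–Novikov algebras: a complete description

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheinman showed that a generic fermion representation of $\widehat{\mathfrak{gl}}_{g,2}$ has one second order casimir. He also mapped the tangent space of a moduli space onto the semi-casimirs acting on coinvariants. We classify the casimirs of all admissible modules of non-critical level, with no genericity assumption, and we compute the space of semi-casimirs on coinvariants. For a fermion module this space is finite-dimensional exactly when the bundle has rank one and the representation comes from a Hermitian symmetric space. It is then generically $H^1(\Sigma,\mathbb C)$, and we find the optimal jet order in Sheinman's map. Finally, on a very general marked curve of genus at least two, no casimir of a logarithmic module is given by a meromorphic vector field.

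## 1. Introduction

Consider a representation of the Krichever–Novikov algebra of currents and vector fields on a compact Riemann surface $\Sigma$ of genus $g$. A vector field $e$ acts by its own operator $\hat e$ and by its Sugawara operator $S(e)$. The difference $\Delta_e=\hat e-S(e)$ is a *casimir* if it commutes with all currents. It is a *semi-casimir* if it commutes with the currents of negative degree.

### Previous results

The operators $\Delta_e$ were introduced in this setting by Schlichenmaier and Sheinman [SS1]. The best results I know are Sheinman's [Sh1]; see also his multi-point survey [Sh2]. For $\mathfrak{gl}_l$, two marked points and a fermion representation with generic cocycle, they state:

* There is exactly one casimir up to a factor. Its vector field is an infinite series [Sh1, Theorem 4.1].
* For some sufficiently large $p$, the tangent space to the moduli space $\mathcal M^{(p-1)}_{g,2}$ of curves with jets of coordinates surjects onto the semi-casimirs acting on coinvariants [Sh1, Theorem 4.2].

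The second statement leaves $p$, the kernel and the dimension of the target undetermined. The local cocycles that occur were later classified by Schlichenmaier [Sc1, Sc2].

### New results

Theorem A classifies casimirs without genericity. Theorem B determines the semi-casimirs on coinvariants. Theorem C gives the optimal $p$. Theorem D applies these results to fermion modules. Theorem E shows that in genus at least two, on a very general curve, the casimir series is never a meromorphic vector field.

In the situation of [Sh1], Theorems B–D give the following.

> Take a fermion representation of fixed charge, built from a bundle of rank $r$ and a representation $\tau$ of $\mathfrak{gl}_l$ on which the centre acts by nonzero scalars. Assume Sheinman's genericity condition, and work modulo scalar operators.
>
> Suppose $r=1$ and $\tau|_{\mathfrak{sl}_l}$ is one of $\mathbb C,\ \mathbb C^l,\ \Lambda^2\mathbb C^l,\ S^2\mathbb C^l$ or their duals. Then the semi-casimirs on coinvariants form a space canonically isomorphic to $H^1(\Sigma,\mathbb C)$, and their commutator is a nonzero multiple of the intersection form. One can take $p=g+2$, and for $g\ge1$ this is generically optimal.
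>
> In every other case the space is infinite-dimensional, and no $p$ works.

This also corrects two points in [Sh1].

First, for $g\ge1$ the regular subalgebra printed there contains a scalar function with a simple pole at the out-point and another with a simple zero there. Their commutator is a nonzero scalar, so those coinvariants vanish. I use the regular subalgebra of the later papers [Sh2, SS2]. The two definitions agree for $g=0$.

Second, with this definition Lemma 4.9 of [Sh1], on which Theorem 4.2 rests, fails outside the list above. It already fails for $g=0$, $r=2$.

### Borrowed ideas

I use the coset construction [GKO] and its version for the twisted Heisenberg–Virasoro algebra [ACKP]. The differential equation for casimirs appears in [Sh1, §5], where it is solved generically. The realization of $H^1(\Sigma,\mathbb C)$ as a subquotient of Laurent series is classical; see [AD]. I also use the symmetric space theorem [GNO] and period coordinates [BCGGM].

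## 2. Setting and statements

### Notation

Fix in-points $I=\{P_1,\dots,P_N\}$ with local coordinates $z_i$, and an out-point $Q$. Put $X=\Sigma\setminus(I\cup\{Q\})$. Let $\mathcal A,\mathcal L,\Omega$ be the meromorphic functions, vector fields and 1-forms that are regular on $X$. A superscript $(n)$ denotes the subspace of elements of order at least $n$ at $Q$. Put

$$K=\bigoplus_i\mathbb C((z_i)),\qquad W=\bigoplus_iW_i,\quad W_i=\mathbb C((z_i))\partial,\qquad \operatorname{Res}=\sum_i\operatorname{res}_{P_i}.$$

Laurent expansion embeds $\mathcal A$ and $\mathcal L$ densely in $K$ and $W$. The infinite series of [Sh1] are the elements of $W$. We use the strong residue theorem, a standard consequence of Serre duality:

$$\text{the annihilator of }\mathcal A^{(n)}\text{ in }K\,dz\text{ is }\Omega^{(-n)}.\tag{1}$$

### Modules

Let $\mathfrak g=\mathfrak s\oplus\mathbb Ch$, with $\mathfrak s$ semisimple and $h$ central. A *module* is a nonzero projective representation $V$ of $\mathcal L\ltimes(\mathfrak g\otimes\mathcal A)$, with operators $\hat e$, $x(A)$ and cocycle $\gamma$, satisfying two conditions.

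* **(M1)** Each vector is killed by all elements of sufficiently high order at $I$.
* **(M2)** $\gamma(xA,yB)=\kappa(x,y)\operatorname{Res}B\,dA$, where $\kappa$ is an invariant symmetric form and $\kappa+\frac12\mathrm{Killing}$ is nondegenerate.

These are the admissible normalized modules of non-critical level. By (M1) the action extends by continuity to $W\ltimes(\mathfrak g\otimes K)$, and $\gamma$ is continuous in each variable. Put $J(A)=h(A)$ and $k=\kappa(h,h)\neq0$. The sign $\equiv$ means equality up to a scalar operator.

Let $u_\alpha,u^\alpha$ be dual bases of $\mathfrak g$ for $\kappa+\frac12\mathrm{Killing}$, and write $x(z)=\sum_n x(z^n)z^{-n-1}$ at each in-point. The Sugawara operators are

$$S(f\partial)=-\tfrac12\sum_\alpha\operatorname{Res}f\,{:}u_\alpha(z)u^\alpha(z){:}\,dz .$$

They form a projective representation of $W$ satisfying (M1), and $[S(e),x(A)]=x(eA)$ [KR, SS1]. They commute with every operator that commutes with all currents.

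Changing the normal ordering, for instance to one given by a Krichever–Novikov basis, adds only terms $\sum_\alpha[u_\alpha(A),u^\alpha(B)]$. These are scalars, so the choice will not matter.

Lemma 1 below shows that $\Delta_e$ commutes with the $\mathfrak s$-currents and that

$$[\Delta_e,J(A)]=k\operatorname{Res}A\,d(\delta e),\qquad \delta(f\partial)=a_if'+T_if\ \text{ on }W_i,\tag{2}$$

for unique $a_i\in\mathbb C$ and $T_i\in\mathbb C((z_i))$. We use the following terms.

* If $a_i\ne0$, put $t=-T_i/a_i$ and $\nu_i=\operatorname{res}_{P_i}t\,dz$.
* A form $\theta\,dz$ is *flat* at $P_i$ if $a_i\theta'=T_i\theta$.
* $V$ is *local* if $\gamma(\mathcal L^{(n)},h\mathcal A^{(n)})=0$ for some $n$. This holds whenever $\gamma$ is local in the sense of Krichever and Novikov.

For a local module, Lemma 3 shows that all $a_i$ equal one number $a$. If $a\neq0$, it also shows that $t$ is a meromorphic affine connection on $\Sigma$, regular on $X$.

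Call $V$ *logarithmic* if it is local, $a\ne0$, and $t$ has at most simple poles. In that case let $\nu_Q$ be the residue of $t$ at $Q$.

### Casimirs

As in [Sh1], we count casimirs by their vector fields. Let $\mathfrak c$ be the set of $e\in W$ such that $\Delta_e$ commutes with all currents.

**Theorem A.** *For every module, $\mathfrak c=\bigoplus_i\mathfrak c_i$, where $\mathfrak c_i\subset W_i$ is as follows.*

1. *If $a_i=0$ and $T_i=0$, then $\mathfrak c_i=W_i$.*
2. *Suppose $a_i\neq0$ and $dw$ is flat for some nonconstant $w\in\mathbb C((z_i))$. Then $\mathfrak c_i$ is the nonabelian Lie algebra with basis $\partial_w,\ w\partial_w$.*
3. *In all other cases $\dim\mathfrak c_i=1$.*

*Case 2 occurs exactly when $t$ has at most a simple pole, $\nu_i\in\mathbb Z$, and $\exp(-\int t\,dz)\,dz$ has no residue. The last condition always holds for $\nu_i\le0$ and never for $\nu_i=1$.*

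For $N=1$ and $a\ne0$, Sheinman's genericity condition (properties 1°–3° of [Sh1, Lemma 4.6]) says that $t$ has a simple pole and $\nu_1\notin\mathbb Z\setminus\{1\}$. This is part of case 3.

### Semi-casimirs

The coinvariants are $\bar V=V/(\mathfrak g\otimes\mathcal A^{(1)})V$. A bar denotes the operator induced on $\bar V$. For $m\ge0$ put

$$\mathcal S_m=\{e\in W:\ [\Delta_e,J(\mathcal A^{(-m)})]=0\}.$$

The semi-casimirs of [Sh1] are the case $N=1$, $m=g$. Indeed, the Krichever–Novikov functions $A_n$ with $n<0$, together with $1$, span $\mathcal A^{(-g)}$.

Let $1_i\in K$ be the unit of the $i$-th summand. Let $Z$ be the span of the identity and the charges $\bar J(1_i)$. For $N=1$ and fixed charge, $Z$ consists of the scalars. The space to be computed is

$$\mathcal C_m=(\bar\Delta(\mathcal S_m)+Z)/Z .$$

By (1) and (2), $e\in\mathcal S_m$ if and only if $d\delta e\in\Omega^{(m)}$. This form has no residues, so it defines a class

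$$\operatorname{per}(e)=[d\delta e]\in H^1(\Sigma,\mathbb C).$$

On differentials without residues put $\langle\alpha,\beta\rangle=\sum_{P\in\Sigma}\operatorname{res}_P(\beta\int\alpha)$. This induces a nonzero multiple of the intersection form on $H^1(\Sigma,\mathbb C)$.

By Lemma 2, the operator $C_e=\Delta_e-J(\delta e)$ commutes with all currents. Put

$$\mathfrak n=\{e\in W:\ \bar C_e\text{ is a scalar}\},$$

and call $V$ *conformal* if $\mathfrak n=W$.

**Theorem B.** *Let $\bar V\ne0$, let $\delta$ be nonzero on each $W_i$, and let $m\geq 0$.*

1. *The space $\mathfrak n$ is a sum of some of the $W_i$. The kernel of $\mathcal S_m\to\mathcal C_m$ is $\mathfrak n\cap\ker(\operatorname{per})$.*
2. *If $V$ is not conformal, then $\mathcal C_m$ is infinite-dimensional.*
3. *If $V$ is conformal, then $\mathcal C_m\cong\operatorname{per}(\mathcal S_m)$, and $[\bar\Delta_e,\bar\Delta_{e'}]=k\langle\operatorname{per}e',\operatorname{per}e\rangle$.*
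4. *We have $\operatorname{per}(\mathcal S_m)=H^1(\Sigma,\mathbb C)$, unless some nonzero $\vartheta\in\Omega^{(-m-1)}$ is flat at every $P_i$ and has no residues. In that case $\operatorname{per}(\mathcal S_m)=[\vartheta]^\perp$.*

Now put $W_+=\bigoplus_i z_i^2\mathbb C[[z_i]]\partial$ and

$$\mathcal T_p=W/(W_++\mathcal L^{(p)})=H^1\big(\Sigma,T_\Sigma(-2I-pQ)\big).$$

This is the tangent space to the moduli space of marked curves with a 1-jet of coordinate at each $P_i$ and a $(p-1)$-jet at $Q$.

**Theorem C.** *Let $V$ be logarithmic, with $\bar V\neq0$ and all $\nu_i\notin\{2,3,\dots\}$. Suppose $Q$ is not a Weierstrass point. Then $W=\mathcal S_g\oplus W_+$. Let $\Gamma:W\to\mathcal S_g$ be the projection, and define the surjection $\Phi:W\to\mathcal C_g$ by $\Phi(e)=\bar\Delta_{\Gamma e}$.*

1. *If $V$ is conformal, then $\Phi$ factors through $\mathcal T_{g+2}$. If moreover $g\ge1$ and $\nu_Q\ne g+1$, it does not factor through $\mathcal T_{g+1}$.*
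2. *If $V$ is not conformal, then $\Phi$ factors through no $\mathcal T_p$.*

For $N=1$, $\Phi$ is the map of [Sh1, Theorem 4.2], taken modulo $Z$. The assumption on $Q$ is implicit in the bases used there.

### Fermion modules

A fermion module, defined in §6, depends on three data:

* a bundle $E$ of rank $r$ with $H^0(E)=H^1(E)=0$ (in [Sh1], $E=F(-Q)$);
* a meromorphic connection $\nabla$ on $E$, regular on $X$;
* a nonzero finite-dimensional representation $\tau$ of $\mathfrak g$ with $\tau(h)=1$.

**Theorem D.** *Let $V$ be a fermion module or one of its charge sectors.*

1. *$V$ is local, $a=-\frac12$, and $\bar V\ne0$. If $\nabla$ is logarithmic, then so is $V$, and $\nu_P=\frac2r\operatorname{tr}\operatorname{res}_P\nabla$ at each marked point $P$. Every logarithmic affine connection $t$ arises in this way.*
2. *$V$ is conformal if and only if $r=1$ and $\tau$ is the holomorphic isotropy representation of an irreducible compact Hermitian symmetric space. Explicitly, up to duals and ideals acting trivially, $(\mathfrak s,\tau)$ is one of*
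$$(\mathfrak{sl}_p\oplus\mathfrak{sl}_q,\mathbb C^p\otimes\mathbb C^q),\quad(\mathfrak{sl}_l,\Lambda^2\mathbb C^l),\quad(\mathfrak{sl}_l,S^2\mathbb C^l),$$
$$(\mathfrak{so}_l,\mathbb C^l)\ (l\ge3),\quad(\mathfrak{so}_{10},\mathbb C^{16}),\quad(E_6,\mathbb C^{27}).$$
3. *In all other cases $\mathfrak n=0$, so $\mathcal S_m\to\mathcal C_m$ is an isomorphism.*

Thus a fermion module has between $N$ and $2N$ independent casimir vector fields. Every value occurs, as one sees by choosing each $\nu_i\in\{0,\frac12\}$.

**Theorem E.** *Let $g\ge2$. For marked curves outside a countable union of proper subvarieties of $\mathcal M_{g,N+1}$, every logarithmic module has $\mathfrak c\cap\mathcal L=0$.*

The bound on $g$ is sharp. For $g\le1$, take $t=0$ in the standard coordinate on $\Sigma\setminus\{Q\}=\mathbb C$ or on $\Sigma=\mathbb C/\Lambda$. Then $\partial\in\mathfrak c\cap\mathcal L$.

## 3. The mixing cocycle

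Lemmas 1 and 3 are versions of results of [ACKP, Sh1, Sc1, Sc2]. We prove them because our hypotheses differ and we need the cocycle itself, not only its class.

**Lemma 1.** *The operator $\Delta_e$ commutes with the $\mathfrak s$-currents, and (2) holds for unique $a_i,T_i$.*

*Proof.* We have $[\Delta_e,x(A)]=\gamma(e,xA)$. The cocycle identity and (M2) give

$$\gamma(e,[x,y]AB)=\kappa(x,y)\operatorname{Res}\big(B\,d(eA)+(eB)\,dA\big)=\kappa(x,y)\operatorname{Res}d(B\cdot eA)=0 .$$

This proves the first claim.

By continuity, $\gamma(e,hA)=k\operatorname{Res}A\,\beta(e)$ for a unique $\beta(e)\in K\,dz$. The cocycle identity for $e,e',hA$ reads

$$\beta([e,e'])=\operatorname{Lie}_e\beta(e')-\operatorname{Lie}_{e'}\beta(e).\tag{3}$$

Since $W_i=[W_i,W_i]$, the map $\beta$ sends $W_i$ into $d\,\mathbb C((z_i))$. We may therefore work at one point. Put $\ell_n=z^{n+1}\partial$.

Every map $f\partial\mapsto d(af'+Tf)$ satisfies (3). Subtracting one with $a=0$, we arrange $\beta(\ell_0)=0$. Then (3) gives $\operatorname{Lie}_{\ell_0}\beta(\ell_n)=n\beta(\ell_n)$. Hence $\beta(\ell_n)=b_nz^{n-1}dz$, and

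$$(n-m)b_{m+n}=(m+n)(b_n-b_m).$$

The maps $d(f')$ and $d(f/z)$ have $b_n=n(n+1)$ and $b_n=n$ respectively. Subtracting a combination of them, we arrange $b_1=b_{-1}=0$.

The relation with $m=-1$ now gives $b_n=0$ for $n\ge2$ by induction. The relation with $m=1$ does the same for $n\le-2$. By continuity, the remaining $\beta$ is zero.

Uniqueness holds because $d(af'+Tf)=0$ for all $f$ forces $a=0$ and $T=0$. ∎

**Lemma 2.** *The operators $C_e=\Delta_e-J(\delta e)$ commute with all currents, and $[C_e,C_{e'}]\equiv C_{[e,e']}$.*

*Proof.* The first claim follows from Lemma 1 and (M2).

Direct calculation gives $\delta[e,e']=e(\delta e')-e'(\delta e)$. Hence $R(e)=S(e)+J(\delta e)$ is a projective representation of $W$. Each $C_e$ commutes with each $R(e')$, and $\hat e=C_e+R(e)$. Therefore

$$[C_e,C_{e'}]=[\hat e,\hat e']-[R(e),R(e')]\equiv C_{[e,e']}.\qquad∎$$

**Lemma 3.** *If $V$ is local, then all $a_i$ are equal and $\delta(\mathcal L)\subset\mathcal A$.*

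*Proof.* Put $a=\sum a_i1_i$. Then

$$\delta(Ae)=A\,\delta e+a\,eA.\tag{4}$$

Choose $n$ as in the definition of locality. By (1), $d\delta e\in\Omega$ for all $e\in\mathcal L^{(n)}$. Fix such an $e\ne0$. For $A\in\mathcal A^{(0)}$ we also have $Ae\in\mathcal L^{(n)}$, so

$$\beta_A:=d\delta(Ae)-A\,d\delta e=\delta e\,dA+a\,d(eA)\in\Omega .$$

Thus $\beta_{A^2}-2A\beta_A=2a\,(eA)\,dA$ lies in $\Omega$. Taking $A$ nonconstant shows that $a$ is the expansion of a meromorphic function. That function is constant near $P_1$, hence constant.

It follows that $\delta e\,dA\in\Omega$ for all $A\in\mathcal A^{(0)}$. These forms $dA$ have no common zero on the affine curve $\Sigma\setminus I$, so $\delta e\in\mathcal A$. Finally, $\mathcal L=\mathcal A\cdot\mathcal L^{(n)}$, and (4) completes the proof. ∎

If $a\neq0$, formula (4) now shows that $\delta(f\partial)=a(f'-tf)$ in every coordinate chart of $\Sigma$, with $t$ meromorphic and regular on $X$. In other words, $d-t\,dz$ is a connection on the tangent bundle.

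## 4. Proof of Theorem A

**Lemma 4.** *Suppose $\delta$ is nonzero on $W_i$. Then exactly one of the following holds.*

* **(i)** *The map $\delta:W_i\to\mathbb C((z))$ is bijective, and there is no nonzero flat form at $P_i$.*
* **(ii)** *We have $a_i\ne0$, and $t$ has at most a simple pole, with $\nu_i\in\mathbb Z$. Then $t=v'/v$ for a Laurent series $v$ of order $\nu_i$. The kernel of $\delta$ is $\mathbb Cv\partial$, the flat forms are $\mathbb C\,dz/v$, and the image of $\delta$ is $\{u:\operatorname{res}u\,dz/v=0\}$.*

*Proof.* Integration by parts shows that the flat forms are the annihilator of the image of $\delta$.

If $a_i=0$, then $\delta$ is multiplication by $T_i\neq0$. If $t$ has a pole of order $s\ge2$, then $\delta$ lowers every order by exactly $s$. If $t$ has at most a simple pole, then

$$\delta(z^n\partial)=a_i(n-\nu_i)z^{n-1}+\text{higher terms},\tag{5}$$

so for $\nu_i\notin\mathbb Z$ it lowers every order by exactly one. In these three cases $\delta$ is bijective, by successive approximation.

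In the remaining case put $v=z^{\nu_i}\exp\int(t-\nu_i/z)\,dz$. Then $\delta(f\partial)=a_iv\,(f/v)'$, which gives all the claims of (ii). ∎

By (2), $e\in\mathfrak c$ if and only if $\delta e$ is constant at each $P_i$. Hence $\mathfrak c=\bigoplus\mathfrak c_i$, where $\mathfrak c_i=\{e\in W_i:\delta e\in\mathbb C1_i\}$. If $\delta$ vanishes on $W_i$, then $\mathfrak c_i=W_i$.

In case (i), $\mathfrak c_i$ is the line spanned by $\delta^{-1}(1_i)$.

In case (ii), $\mathfrak c_i$ contains $v\partial$. It is larger, by exactly one dimension, if and only if $1_i$ lies in the image of $\delta$. This means that $dz/v=dw$ for some Laurent series $w$. Then $v\partial=\partial_w$ and $\delta(w\partial_w)=a_i$.

Finally, $dz/v$ is regular for $\nu_i\le0$ and has a simple pole for $\nu_i=1$. ∎

**Remark.** The same argument covers a reductive $\mathfrak g$ with any centre $\mathfrak z$. Lemma 1 then gives $a_i\in\mathfrak z^*$ and $T_i\in\mathfrak z^*((z))$. If $a_i$ and the coefficients of $T_i$ lie on one line, Theorem A applies. Otherwise some $x\in\mathfrak z$ has $a_i(x)=0$ and $T_i(x)\ne0$. Put $e=T_i(x)^{-1}\partial$. Then $\mathfrak c_i=\mathbb Ce$ if $\delta e$ is constant, and $\mathfrak c_i=0$ if it is not.

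## 5. Proofs of Theorems B and C

Put $U_m=\{u\in K:du\in\Omega^{(m)}\}$, so that $\mathcal S_m=\delta^{-1}(U_m)$. Define $\rho:U_m\to H^1(\Sigma,\mathbb C)$ by $\rho(u)=[du]$.

**Lemma 5.** *The map $\rho$ is onto, and its kernel is $\bigoplus_i\mathbb C1_i\oplus\mathcal A^{(m+1)}$. For $u,u'\in U_m$, the operators $J(u)$ and $J(u')$ descend to $\bar V$, and*

$$[\bar J(u),\bar J(u')]=k\langle\rho u',\rho u\rangle.\tag{6}$$

*If $\bar V\ne0$, then $\bar J(u)\in Z$ if and only if $\rho(u)=0$.*

*Proof.* The curve $\Sigma\setminus I$ is affine. So every class in $H^1(\Sigma,\mathbb C)$ is represented by a form in $\Omega^{(0)}$ without residues. Functions in $\mathcal A^{(0)}$ have arbitrary jets at $Q$, so subtracting an exact form moves the representative into $\Omega^{(m)}$. Its primitives at the $P_i$ give an element of $U_m$. Thus $\rho$ is onto.

If $\rho(u)=0$, then $du=dA$ with $A\in\mathcal A^{(0)}$ and $A(Q)=0$. Then $A\in\mathcal A^{(m+1)}$, and $u-A$ is constant at each $P_i$. The converse inclusion is clear.

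By (M2) and the residue theorem, $J(u)$ commutes with $\mathfrak g\otimes\mathcal A^{(1)}$, so it descends. Formula (6) is (M2).

If $\rho(u)=0$, the description of the kernel gives $\bar J(u)\in Z$. Conversely, elements of $Z$ commute with every $\bar J(u')$. So if $\bar J(u)\in Z$, then (6), the surjectivity of $\rho$ and the nondegeneracy of the intersection form give $\rho(u)=0$. ∎

### Proof of Theorem B

**Part 1.** By Lemma 2, $\mathfrak n$ is an ideal of $W$.

It is closed. Suppose $e_j\to e$ with $e_j\in\mathfrak n$. For each $\bar v\in\bar V$ we have $\bar C_e\bar v=\bar C_{e_j}\bar v$ for large $j$. So every vector is an eigenvector of $\bar C_e$, and $\bar C_e$ is a scalar.

Suppose an element of $\mathfrak n$ has a nonzero component in $W_i$, of order $s$. Its bracket with $z_i^n\partial$, for $n\neq s$, lies in $\mathfrak n\cap W_i$ and has order $s+n-1$. This produces every order except $2s-1$. Repeating the step with a different $s$ produces that order too. Since $\mathfrak n$ is closed, $W_i\subset\mathfrak n$. Hence $\mathfrak n$ is a sum of some of the $W_i$.

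For $e\in\mathcal S_m$ we have

$$\bar\Delta_e=\bar C_e+\bar J(\delta e).\tag{7}$$

Suppose $\bar\Delta_e\in Z$. Every $\bar C_{e'}$ commutes with $Z$ and with $\bar J(\delta e)$, hence with $\bar C_e$. By Lemma 2, $[e,W]\subset\mathfrak n$. Each $W_i$ has trivial centre, so $e\in\mathfrak n$. Then (7) gives $\bar J(\delta e)\in Z$, and Lemma 5 gives $\operatorname{per}(e)=0$.

Conversely, if $e\in\mathfrak n$ and $\operatorname{per}(e)=0$, both terms of (7) lie in $Z$.

**Part 2.** The space $U_m$ is infinite-dimensional, and $\delta W$ has finite codimension in $K$ by Lemma 4. So $\mathcal S_m$ is infinite-dimensional.

Choose $i$ with $W_i\not\subset\mathfrak n$. For $e\in\mathfrak n\cap\mathcal S_m$, the global form $d\delta e$ has zero expansion at $P_i$, so it vanishes. Thus $\mathfrak n\cap\mathcal S_m\subset\mathfrak c$, which is finite-dimensional by Theorem A. Now apply part 1.

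**Part 3.** This follows from part 1, (6) and (7).

**Part 4.** Let $\Theta\subset K\,dz$ be the space of forms that are flat at every $P_i$. By Lemma 4, $\Theta$ is finite-dimensional and $\delta W=\Theta^\perp$. Hence $\delta\mathcal S_m=U_m\cap\Theta^\perp$.

A linear functional $\lambda$ on $H^1(\Sigma,\mathbb C)$ therefore kills $\operatorname{per}(\mathcal S_m)$ if and only if there is $\vartheta\in\Theta$ with

$$\lambda(\rho u)=\operatorname{Res}u\vartheta\quad\text{for all }u\in U_m .$$

By Lemma 5 and (1), the right side vanishes on $\ker\rho$ exactly when $\vartheta\in\Omega^{(-m-1)}$ and $\vartheta$ has no residues at $I$. It then has no residue at $Q$ either.

For such a $\vartheta$ we have $\operatorname{Res}u\vartheta=\langle[du],[\vartheta]\rangle$. Indeed, $du$ has a primitive of order at least $m+1$ at $Q$, so $Q$ contributes nothing to the pairing.

These forms $\vartheta$ span at most a line, because each is determined by its expansion at $P_1$. This proves part 4. ∎

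### Proof of Theorem C

Put $K_+=\bigoplus z_i\mathbb C[[z_i]]$. Since $Q$ is not a Weierstrass point, a holomorphic form is determined by its first $g$ Taylor coefficients at $Q$, and these are arbitrary.

So for $u\in K$ there is a unique form in $\Omega^{(g)}$ with the same principal parts as $du$. Integrating it with the same constant terms as $u$ shows that $K=U_g\oplus K_+$.

By (5) and the assumption on the $\nu_i$, the map $\delta:W_+\to K_+$ is bijective. Hence $W=\mathcal S_g\oplus W_+$.

Part 2 follows from Theorem B(2), since each $\mathcal T_p$ is finite-dimensional.

Now let $V$ be conformal. By Theorem B(3) we may identify $\Phi(e)$ with $[d\delta\Gamma e]$.

If $e\in\mathcal L^{(g+2)}$, then $\delta e\in\mathcal A^{(g+1)}$, by Lemma 3 and by (5) at $Q$. So $e\in\mathcal S_g$, $\Gamma e=e$, and $d\delta e$ is exact. Thus $\Phi$ kills $W_++\mathcal L^{(g+2)}$.

Finally, suppose $g\ge1$ and $\nu_Q\ne g+1$. Choose $e\in\mathcal L$ of order exactly $g+1$ at $Q$. By (5), the exact form $d\delta e$ has order exactly $g-1$ at $Q$. Put

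$$\alpha=d\delta\Gamma e-d\delta e .$$

This form is regular outside $I$. It is regular at $I$ because $\Gamma e-e\in W_+$. It is nonzero because its order at $Q$ is $g-1$. A nonzero holomorphic form is not exact, so $\Phi(e)=[\alpha]\ne0$. ∎

## 6. Fermion modules: proof of Theorem D

### Construction

We restate the semi-infinite wedge construction of [Sh1, Sh3] without bases.

Let $H$ and $H^\vee$ be the formal Laurent sections at $I$ of $E\otimes\tau$ and $E^*\otimes\Omega^1_\Sigma\otimes\tau^*$. They are paired by $\operatorname{Res}$. Let a subscript $+$ denote the regular series, and a subscript $-$ the sections over $\Sigma\setminus I$. The vanishing of the cohomology of $E$ gives

$$H=H_+\oplus H_-,\qquad H^\vee=H^\vee_+\oplus H^\vee_-,\qquad H_\pm^\vee=H_\pm^\perp .$$

Consider the Clifford algebra with generators $\psi(u)$, $\psi^*(\xi)$ for $u\in H$, $\xi\in H^\vee$. Its only nonzero anticommutators are $[\psi(u),\psi^*(\xi)]_+=\operatorname{Res}\xi(u)$.

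Let $V=\Lambda(H_-\oplus H_-^\vee)|0\rangle$ be its Fock module, where $H_+\oplus H_+^\vee$ kills $|0\rangle$. The charge is the number of $\psi$'s minus the number of $\psi^*$'s. Let $\langle0|$ be the coefficient of $|0\rangle$. Up to a factor, it is the only functional killed by $H_-\oplus H^\vee_-$.

An element $Y\in\mathcal L\ltimes(\mathfrak g\otimes\mathcal A)$ acts on $H$ through $\nabla$ and $\tau$. It acts on $V$ by the unique operator $\pi(Y)$ such that

$$[\pi(Y),\psi(u)]=\psi(Yu),\qquad[\pi(Y),\psi^*(\xi)]=-\psi^*(Y^t\xi),\qquad\langle0|\pi(Y)|0\rangle=0 .$$

If $Y$ preserves $H_-$, then $\langle0|\pi(Y)$ is killed by $H_-\oplus H_-^\vee$, so it is a multiple of $\langle0|$. Therefore

$$YH_-\subset H_-\ \Longrightarrow\ \langle0|\pi(Y)=0.\tag{8}$$

### Standard facts

Trivialize $E$ near $I$ and put $n=r\dim\tau$. Then $V$ is the tensor product of $N$ Fock spaces of $n$ charged free fermions.

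Normally ordered bilinears define an admissible projective representation $\pi_0$ of $W\ltimes\mathfrak{gl}_n(K)$. It satisfies the same commutation relations with $\psi,\psi^*$, so

$$\pi(Y)=\pi_0(Y)-\langle0|\pi_0(Y)|0\rangle .$$

We use the following known facts; see [KR, GKO] for the first three.

* **(F1)** On $\mathfrak{gl}_n(K)$ the cocycle of $\pi_0$ is $(Y_1,Y_2)\mapsto\operatorname{Res}\operatorname{tr}(Y_2\,dY_1)$. Matrices regular at $I$ kill $|0\rangle$.
* **(F2)** The operators $L(f\partial)=\pi_0(f\partial+\frac12f')$ give a Virasoro action of central charge $n$ at each point. For $Y\in\mathfrak{gl}_n(K)$ they satisfy $[L(e),\pi_0(Y)]=\pi_0(eY)$.
* **(F3)** Let $S_0$ be the Sugawara action of the $\mathfrak g$-currents of $\pi_0$. Then $G=L-S_0$ commutes with these currents. At each point it is a unitary Virasoro action of central charge
$$c(r)=r\dim\tau-1-\sum_j\frac{r\iota_j\dim\mathfrak s_j}{r\iota_j+h_j^\vee}.$$
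Here $\mathfrak s_j$ are the simple ideals of $\mathfrak s$, $h^\vee_j$ their dual Coxeter numbers, and $\iota_j\geq0$ the Dynkin indices of $\tau$. By unitarity $c(r)\ge0$, and $G=0$ if $c(r)=0$.
* **(F4)** (Symmetric space theorem [GNO].) We have $c(1)=0$ if and only if $\tau\oplus\tau^*$ is the complexified isotropy representation of a symmetric space of compact type with complexified isotropy algebra $\tau(\mathfrak g)$.

### Part 1

**Normalization.** For constant $y\in\mathfrak g$, the operator $\pi_0(y)=\pi(y)$ kills both $|0\rangle$ and $\langle0|$, by (F1) and (8). Hence $\langle0|\pi_0([y,x]A)|0\rangle=0$, and $\pi=\pi_0$ on the $\mathfrak s$-currents. It follows that (M2) holds with $\kappa(x,y)=r\operatorname{tr}_\tau(xy)$ and $k=n$.

On the centre,

$$J(A)=\pi_0(hA)+\operatorname{Res}A\eta$$

for some $\eta\in K\,dz$. By (F1), $\eta$ is regular at $I$. It does not depend on $\nabla$. Substituting in the Sugawara formula gives $S(e)\equiv S_0(e)-k^{-1}J(\eta(e))$.

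**The operators $\delta$ and $C_e$.** Write $\nabla=d+\omega\,dz$ near $I$, and let $\omega^\circ$ be the traceless part of $\omega$. For $e=f\partial$,

$$\nabla_e=\big(f\partial+\tfrac12f'\big)+f\omega^\circ+\big(-\tfrac12f'+\tfrac1rf\operatorname{tr}\omega\big).$$

Therefore

$$\Delta_e\equiv G(e)+\pi_0(f\omega^\circ)+J\big(-\tfrac12f'+\tfrac1rf\operatorname{tr}\omega+k^{-1}\eta(e)\big).$$

The first two terms commute with the $\mathfrak g$-currents, by (F3) and (F1). Comparing with (2), we obtain

$$a_i=-\tfrac12,\qquad t\,dz=\tfrac2r\operatorname{tr}\omega\,dz+\tfrac2k\eta,\qquad C_e\equiv G(e)+\pi_0(f\omega^\circ).\tag{9}$$

This gives the stated values of the $\nu_i$.

**Locality.** Choose $s$ such that $\nabla_e$ preserves $H_-$ for all $e\in\mathcal L^{(s)}$. For such $e$ and for $A\in\mathcal A^{(0)}$, formula (8) gives

$$\gamma(e,hA)=\langle0|[\hat e,J(A)]|0\rangle=0 .$$

So $V$ is local.

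If $\nabla$ is logarithmic, we can take $s=1$. By (1) and Lemma 3, $\delta e$ is then regular at $Q$ whenever $e$ vanishes there. Hence $t$ has at most a simple pole at $Q$. By (9) the same holds at $I$, so $V$ is logarithmic.

The traces of the residues of a connection sum to minus the degree of the bundle. Thus $\sum_P\nu_P=2-2g$ and $\sum_P\operatorname{tr}\operatorname{res}_P\nabla=r(1-g)$. This gives the stated value of $\nu_Q$.

Any line bundle has a logarithmic connection regular outside $Q$. By (9), adding a scalar logarithmic form $\alpha$ to $\nabla$ adds $2\alpha$ to $t\,dz$. So every logarithmic $t$ occurs.

**Nonvanishing of coinvariants.** Choose sections $u_1,u_2,\dots$ of $E\otimes\tau$ over $X$ whose principal parts at $Q$ are the monomials in a local frame, listed by increasing pole order. Any $Y\in\mathfrak g\otimes\mathcal A^{(1)}$ lowers the pole order at $Q$, so

$$Yu_j\in H_-+\operatorname{span}(u_1,\dots,u_{j-1}).$$

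Together with (8), this shows that $\langle0|\psi(u_1)\cdots\psi(u_q)$ kills $(\mathfrak g\otimes\mathcal A^{(1)})V$. This functional is nonzero because the $u_j$ are independent modulo $H_-$. It is supported on charge $-q$.

The same argument with $\psi^*$ treats positive charge. So every charge sector has nonzero coinvariants.

### Parts 2 and 3

We first find the central charge of $C$. By (9) and (F1)–(F3), the cocycle of $C$ differs from that of $G$ by a coboundary and by

$$[\pi_0(f_1\omega^\circ),\pi_0(f_2\omega^\circ)]=-\frac{\dim\tau}2\operatorname{Res}\,(f_1f_2'-f_1'f_2)\operatorname{tr}\big((\omega^\circ)^2\big)\,dz .$$

This is a linear function of $[f_1\partial,f_2\partial]$, so it is also a coboundary. Hence $C$ has central charge $c(r)$ on each $W_i$.

If $W_i\subset\mathfrak n$, then $W_i$ acts by scalars on $\bar V\neq0$. Its cocycle is then a coboundary, so $c(r)=0$. Thus $c(r)\ne0$ implies $\mathfrak n=0$.

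Since $r\iota_j/(r\iota_j+h_j^\vee)\le r\iota_j/(\iota_j+h^\vee_j)$, we have

$$c(r)\ge r\,c(1)+r-1\ge r-1 .$$

So $c(r)=0$ forces $r=1$. In that case $\omega^\circ=0$ and $G=0$, and (9) shows that $V$ is conformal.

It remains to apply (F4). The element $h$ acts by $\pm1$ on $\tau\oplus\tau^*$, so the symmetric space is Hermitian, with holomorphic tangent space $\tau$. It is irreducible because $\tau(\mathfrak g)$ has one-dimensional centre. Cartan's classification gives the list in the theorem. ∎

**Remark.** The regularization in [Sh1] moves finitely many basis vectors across the Dirac sea. This adds scalars to the operators. The scalar added to $J(A)$ is a finite sum of diagonal matrix entries of $A$, and it vanishes if $A$ vanishes at either marked point. By (1) it equals $\operatorname{Res}A\eta'$ for a logarithmic form $\eta'$.

By the computation leading to (9), this adds $2\eta'/k$ to $t\,dz$. It changes neither $\bar V$ nor $C_e$ modulo scalars. So only the numerical values of the $\nu_P$ depend on this convention.

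## 7. Proof of Theorem E

We use the following facts [BCGGM, Theorem 1.1 and Corollary 2.3]. Consider a stratum of 1-forms with prescribed orders at $s$ marked points and no other zeros or poles.

* It has dimension $2g+s-1$ if the forms are holomorphic, and $2g+s-2$ otherwise.
* Periods are local coordinates on it. In particular, the residues at all poles but one are part of a local coordinate system.

Let $V$ be logarithmic and let $0\ne e=f\partial\in\mathfrak c\cap\mathcal L$. By Lemma 3, $\delta e$ is a meromorphic function. It is constant near $P_1$, so $\delta e=a\lambda$ for some $\lambda\in\mathbb C$.

The meromorphic form $\varphi=dz/f$ has no zeros on $X$. In every chart it satisfies

$$\lambda\varphi=\frac{df}f-t\,dz.\tag{10}$$

**Case 1: $\varphi$ has no pole on $X$.** Then $\varphi$ lies in a stratum with $s=N+1$, of dimension at most $2g+N$. Rescaling $\varphi$ does not change the marked curve. So the image of this stratum in $\mathcal M_{g,N+1}$ has dimension at most $2g+N-1$.

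**Case 2: $\varphi$ has $q\ge1$ poles on $X$.** At such a pole, the right side of (10) has a simple pole with residue $\operatorname{ord}f>0$. So $\lambda\ne0$, and we rescale $e$ to make $\lambda=1$.

By (10), all poles of $\varphi$ are simple. Hence each zero of $f$ on $X$ is simple, and $\varphi$ has residue $1$ there. By the residue theorem, $\varphi$ also has a pole at a marked point.

The $q$ conditions that these residues equal $1$ are therefore independent on the stratum, which has $s=N+1+q$. They define an algebraic locus of dimension

$$(2g+N+q-1)-q=2g+N-1 .$$

In both cases the marked curve lies in a constructible set of dimension at most $2g+N-1$. This set depends only on the orders of the zeros and poles of $\varphi$, so there are countably many such sets. For $g\ge2$,

$$2g+N-1<3g+N-2=\dim\mathcal M_{g,N+1}.$$

Their closures are therefore proper subvarieties. ∎

## References

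* **[ACKP]** E. Arbarello, C. De Concini, V. Kac, C. Procesi, *Moduli spaces of curves and representation theory*, Comm. Math. Phys. 117 (1988), 1–36.
* **[AD]** E. Arbarello, C. De Concini, *Abelian varieties, infinite-dimensional Lie algebras, and the heat equation*, Proc. Sympos. Pure Math. 53 (1991).
* **[BCGGM]** M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, *Strata of $k$-differentials*, arXiv:1610.09238.
* **[GKO]** P. Goddard, A. Kent, D. Olive, *Virasoro algebras and coset space models*, Phys. Lett. B 152 (1985), 88–92.
* **[GNO]** P. Goddard, W. Nahm, D. Olive, *Symmetric spaces, Sugawara's energy momentum tensor in two dimensions and free fermions*, Phys. Lett. B 160 (1985), 111–116. For an algebraic proof see C. Daboul, arXiv:hep-th/9604108.
* **[KR]** V. Kac, A. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.
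* **[Sc1]** M. Schlichenmaier, *Local cocycles and central extensions for multi-point algebras of Krichever–Novikov type*, arXiv:math/0112116.
* **[Sc2]** M. Schlichenmaier, *Higher genus affine algebras of Krichever–Novikov type*, arXiv:math/0210360.
* **[SS1]** M. Schlichenmaier, O. K. Sheinman, *Sugawara construction and Casimir operators for Krichever–Novikov algebras*, arXiv:q-alg/9512016.
* **[SS2]** M. Schlichenmaier, O. K. Sheinman, *The Wess–Zumino–Witten–Novikov theory, Knizhnik–Zamolodchikov equations, and Krichever–Novikov algebras, II*, arXiv:math/0312040.
* **[Sh1]** O. K. Sheinman, *Second order casimirs for the affine Krichever–Novikov algebras $\widehat{\mathfrak{gl}}_{g,2}$ and $\widehat{\mathfrak{sl}}_{g,2}$*, Mosc. Math. J. 1 (2001), 605–628; arXiv:math/0109001.
* **[Sh2]** O. K. Sheinman, *Affine Krichever–Novikov algebras, their representations and applications*, arXiv:math/0304020.
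* **[Sh3]** O. K. Sheinman, *The fermion model of representations of affine Krichever–Novikov algebras*, arXiv:math/0204178.
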